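\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{assume}{Assumption}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of non-uniqueness for the forced two-dimensional Navier-Stokes equations in the half space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aoki and Maekawa proved that a large, unstable, self-similar flow concentrating at a noslip boundary gives rise to non-unique mild solutions of the forced Navier-Stokes equations in the half plane. We give a short proof of their theorem, with the same assumption and the same force. The instability passes from the Euler to the Navier-Stokes equations by two integrations by parts and a compactness argument, and no boundary layer is constructed. Further solutions are then written down as convergent series, without any estimate for the linearized semigroup.
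\end{abstract}

\noindent {\bf Mathematics Subject Classification (2020):} 35A02, 35Q30, 35Q35, 76D05

\section{Introduction}\label{sec.intro}

The subject of this paper is the forced Navier-Stokes system in $\R^2_+=\{x\in\R^2~|~x_2>0\}$, for a fluid which starts from rest and adheres to the wall:
\begin{align}\label{eq.ns}
\begin{split}
&\partial_t u-\Delta u+u\cdot\nabla u+\nabla p=F\,,\quad \nabla\cdot u=0\,,\qquad t>0,~x\in\R^2_+\,,\\
&u|_{x_2=0}=0\,,\qquad u|_{t=0}=0\,.
\end{split}
\end{align}
The velocity $u$ and the pressure $p$ are unknown, and the force $F$ is prescribed.

For regular forces this problem is uniquely solvable in the energy class \cite{Sohr}. For large forces with a scale critical singularity at $t=0$, uniqueness may fail. The mechanism, proposed by Jia and {\v S}ver{\'a}k \cite{JS}, is the linear instability of a self-similar solution. Albritton, Bru{\'e}, and Colombo realized it in $\R^3$ \cite{ABC1}, starting from Vishik's unstable vortex \cite{V}, and later placed the singularity in the interior of a bounded domain \cite{ABC2}. Aoki and Maekawa \cite{AM} treated \eqref{eq.ns} with the singularity on the boundary. Their proof solves a resolvent problem under the perfect slip condition in a Gaussian weighted space, estimates five derivatives of the slip velocity, and restores the noslip condition by iterating a boundary layer correction. Its nonlinear part rests on a growth bound for the linearized semigroup, derived from weighted estimates for the Stokes semigroup. In the whole plane, Dolce and Mescolini \cite{DM} and Mengual and Solera \cite{MS} avoid the nonlinear step in related problems by Golovkin's trick. That device changes the force, so it does not give the theorem of \cite{AM}. Our purpose is to prove this theorem by elementary energy estimates.

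We first recall the setting of \cite{AM}. Write $\rot v=\partial_1v_2-\partial_2v_1$ and $\nabla^\bot=(\partial_2,-\partial_1)^\top$, and let $K[\omega]=\nabla^\bot(-\Delta_D)^{-1}\omega$ be the Biot-Savart law of $\R^2_+$, where $\Delta_D$ is the Dirichlet Laplacian. The space $L^2_\rho(\R^2_+)$ has the norm $\|e^{|x|^2/8}\omega\|_{L^2}$; its weight plays no role in our proof.

\begin{assume}\label{assume}
The field $U_E\in C_0^\infty(\R^2_+)^2$ is a stationary Euler flow, that is, $\nabla\cdot U_E=0$ and $U_E\cdot\nabla U_E$ is a gradient. With $\Omega_E=\rot U_E$, the operator
\begin{align*}
\Lambda_E\omega&=-\nabla\cdot(U_E\omega)-K[\omega]\cdot\nabla\Omega_E\,,\\
D(\Lambda_E)&=\{\omega\in L^2_\rho(\R^2_+)~|~\nabla\cdot(U_E\omega)\in L^2_\rho(\R^2_+)\}
\end{align*}
in $L^2_\rho(\R^2_+)$ has an isolated eigenvalue $\lambda_E$ with $\Re\lambda_E>0$.
\end{assume}

\begin{thm}[{\cite[Theorem 1.1]{AM}}]\label{thm.euler}
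Assumption \ref{assume} holds for some $U_E$.
\end{thm}

Let $C^\infty_{0,\sigma}$ be the set of divergence free fields in $C_0^\infty(\R^2_+)^2$, and let $L^2_\sigma$ and $V$ be its closures in $L^2$ and $W^{1,2}$, respectively. We write $\mathbb{P}_\sigma$ for the Helmholtz projection and $\mathbb{A}=\mathbb{P}_\sigma\Delta$ for the Stokes operator.

\begin{df}\label{def.mild}
A mild solution of \eqref{eq.ns} with $F\in L^1_{loc}(0,\infty;L^2(\R^2_+)^2)$ is a real field $u$ with the following properties.

\noindent (i) $u\in L^\infty(0,T;L^2_\sigma)\cap C((0,T);L^2_\sigma)\cap L^2(\delta,T;W^{1,2}_0(\R^2_+)^2)$ whenever $0<\delta<T<\infty$.

\noindent (ii) $u(t)\rightharpoonup0$ in $L^2_\sigma$ as $t\to0$.

\noindent (iii) Whenever $0<s<t<\infty$,
\begin{align*}
u(t)=e^{(t-s)\mathbb{A}}u(s)+\int_s^te^{(t-r)\mathbb{A}}\mathbb{P}_\sigma\big(F-\nabla\cdot(u\otimes u)\big)(r)\,dr\,.
\end{align*}
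\end{df}

The main theorem is the following.

\begin{thm}[{cf.~\cite[Theorem 1.2]{AM}}]\label{thm.nonlinear}
Let $U_E$ satisfy Assumption \ref{assume}, and put $u_E(t,x)=t^{-1/2}U_E(x/\sqrt t)$. There is $\alpha_E\geq1$ such that, for every $\alpha\geq\alpha_E$, problem \eqref{eq.ns} with $F=F_\alpha=\alpha(\partial_tu_E-\Delta u_E)$ has at least two mild solutions. In fact it has a continuum of mild solutions, no two of which agree on any interval $(0,T)$.
\end{thm}

We look for solutions in the form
\begin{align}\label{def.u}
u(t,x)=\frac{\alpha}{\sqrt t}\big(U_E(\xi)+w(\tau,\xi)\big)\,,\qquad \tau=\alpha\log t\,,\quad \xi=\frac{x}{\sqrt t}\,.
\end{align}
Put $S=\frac12(\xi\cdot\nabla+1)$ and
\begin{align*}
L_\alpha v=\frac1\alpha(\Delta+S)v-U_E\cdot\nabla v-v\cdot\nabla U_E\,.
\end{align*}
The chain rule gives
\begin{align}\label{eq.change}
\partial_tu-\Delta u+u\cdot\nabla u-F_\alpha=\alpha^2t^{-3/2}\big(\partial_\tau w-L_\alpha w+w\cdot\nabla w+U_E\cdot\nabla U_E\big)\,,
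\end{align}
and the last term is a gradient. We call $\lambda$ an eigenvalue of $L_\alpha$ if some nonzero $v\in V$ satisfies $L_\alpha v=\lambda v$ when tested against $C^\infty_{0,\sigma}$. The linear step of the proof is the next statement.

\begin{thm}[{cf.~\cite[Theorem 1.3]{AM}}]\label{thm.spectrum}
Under Assumption \ref{assume}, for each $\epsilon>0$ there is $\alpha_\epsilon\geq1$ such that $L_\alpha$ has an eigenvalue $\lambda_\alpha$ with $|\lambda_\alpha-\lambda_E|<\epsilon$ whenever $\alpha\geq\alpha_\epsilon$.
\end{thm}

The idea behind Theorem \ref{thm.spectrum} is simple. In the enstrophy balance localized around $\supp U_E$, the vorticity created at the wall appears only through an error of size $\alpha^{-1}\|\rot v\|_{L^2}^2$. This is the viscous dissipation, which the energy balance already controls. Hence the velocity is compact on $\supp U_E$ as $\alpha\to\infty$, and this suffices to pass to the limit in the resolvent equation. For Theorem \ref{thm.nonlinear} we take an eigenvalue $\mu$ whose real part is more than half of the largest possible one, and expand $w$ in powers of $e^{\mu\tau}$ and $e^{\bar\mu\tau}$. Each coefficient solves a stationary linear problem, and the series converges by a quadratic majorant.

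Several of these ingredients have a history. The overall scheme is that of \cite{JS,V,ABC1,AM}. Detecting a perturbed eigenvalue by a contour integral is classical \cite{Kato}; it is used for the inviscid limit on the torus by Shvydkoy and Friedlander \cite{SF}, and also in \cite{ABC1,AM}. The distance between the vorticity and the wall is exploited in \cite{M,AM}, and \cite[Lemma 2.2]{AM} contains an interior vorticity estimate for the Stokes part of $L_\alpha$. Constantin and Vicol \cite{CV} use interior enstrophy bounds to identify weak inviscid limits. The series is an instance of Lyapunov's first method \cite{L}, or of the parameterization method \cite{CFL}, and expansions of this type were used for fluid instabilities by Grenier \cite{G} and by Grenier and Nguyen \cite{GN}. Our contribution is to observe that the interior estimate, applied to the full operator, replaces the slip problem and the boundary layer, and that the series replaces the semigroup analysis. In exchange, we do not obtain the quantitative description of the resolvent given in \cite[Proposition 4.1]{AM}. No result of \cite{AM} is used below.

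The plan is as follows. Section \ref{sec.pre} contains two standard lemmas. Theorem \ref{thm.spectrum} is proved in Section \ref{sec.linear}, and Theorem \ref{thm.nonlinear} in Section \ref{sec.nonlinear}. For completeness, Section \ref{sec.euler} derives Theorem \ref{thm.euler} from the known unstable vortex in $\R^2$.

\section{Preliminaries}\label{sec.pre}

Function spaces are complex. We write $\|\cdot\|$ for the norm of $L^2(\R^2_+)$ and set $\|v\|_V^2=\|v\|^2+\|\nabla v\|^2$. Let $V'$ be the antidual of $V$. The bracket $\langle\cdot,\cdot\rangle$ denotes both the $L^2$ inner product and the pairing of $V'$ with $V$. A vector distribution is regarded as an element of $V'$ if its action on $C^\infty_{0,\sigma}$ extends continuously to $V$. Gradients are then zero, so the pressure does not appear. We also put
\begin{align*}
\Sigma=\supp U_E\,,\qquad M=\|\nabla U_E\|_{L^\infty}\,.
\end{align*}

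\subsection{The Biot-Savart law}

\begin{lem}\label{lem.bs}
For $\omega\in L^2_\rho(\R^2_+)$, the field $K[\omega]$ is the only $v\in L^2_\sigma$ with $\rot v=\omega$, and $\|K[\omega]\|\leq C\|\xi_2\omega\|$.
\end{lem}

\begin{proof}
Hardy's inequality gives $|\langle\omega,\phi\rangle|\leq2\|\xi_2\omega\|\|\nabla\phi\|$ for $\phi\in C_0^\infty(\R^2_+)$. So $(-\Delta_D)^{-1}\omega$ lies in the completion of $C_0^\infty(\R^2_+)$ under $\|\nabla\phi\|$, with the stated bound. Since $C^\infty_{0,\sigma}=\nabla^\bot C_0^\infty(\R^2_+)$, we get $K[\omega]\in L^2_\sigma$. For the same reason a field in $L^2_\sigma$ with zero vorticity is orthogonal to $C^\infty_{0,\sigma}$, and hence vanishes.
\end{proof}

\subsection{The resolvent problem in the self-similar variables}

The operator $S$ preserves $C^\infty_{0,\sigma}$, and $\langle Sv,\phi\rangle=-\langle v,S\phi\rangle$ for $v\in V$ and $\phi\in C^\infty_{0,\sigma}$. Let $X=\{v\in V~|~Sv\in V'\}$, which is a Banach space under $\|v\|_V+\|Sv\|_{V'}$. Then $L_\alpha:X\to V'$ is bounded, and every eigenfunction of $L_\alpha$ lies in $X$.

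\begin{lem}\label{lem.resolvent}
Let $\alpha>0$ and $\Re\lambda>0$. Every $v\in X$ satisfies
\begin{align}\label{est.energy}
\Re\lambda\,\|v\|^2+\frac1\alpha\|\nabla v\|^2\leq M\|v\|_{L^2(\Sigma)}^2+\Re\langle(\lambda-L_\alpha)v,v\rangle\,.
\end{align}
If $\lambda$ is not an eigenvalue of $L_\alpha$, then $\lambda-L_\alpha:X\to V'$ is an isomorphism.
\end{lem}

\begin{proof}
We first check that $\Re\langle Sv,v\rangle=0$ for $v\in X$. The dilations $E_hv(\xi)=e^{h/2}v(e^{h/2}\xi)$ are unitary on $L^2_\sigma$ and form a strongly continuous group on $V$. For $\phi\in C^\infty_{0,\sigma}$ we have $\frac{d}{dh}E_h\phi=SE_h\phi$, and therefore
\begin{align*}
\langle E_hv-v,\phi\rangle=\langle v,E_{-h}\phi-\phi\rangle=\int_0^h\langle Sv,E_{-s}\phi\rangle\,ds\,.
\end{align*}
By density this holds for all $\phi\in V$. For $\phi=E_hv+v$ the left-hand side has real part $\|E_hv\|^2-\|v\|^2=0$. Dividing by $h$ and letting $h\to0$ proves the claim.

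Consequently, $A=\lambda-\frac1\alpha(\Delta+S)$ satisfies
\begin{align}\label{eq.coercive}
\Re\langle Av,v\rangle=\Re\lambda\,\|v\|^2+\frac1\alpha\|\nabla v\|^2\,,\qquad v\in X\,.
\end{align}
Together with $\Re\langle U_E\cdot\nabla v,v\rangle=0$, this gives \eqref{est.energy}.

By \eqref{eq.coercive}, $\|Av\|_{V'}$ controls $\|v\|_V$, and then also $\|Sv\|_{V'}$. Thus $A:X\to V'$ is injective with closed range. Suppose that $w\in V$ annihilates the range. Testing with $A\phi$ for $\phi\in C^\infty_{0,\sigma}$ gives $Sw=\Delta w-\alpha\bar\lambda w\in V'$. So $w\in X$ and $\langle Aw,w\rangle=0$, whence $w=0$. Hence $A$ is an isomorphism. Finally,
\begin{align*}
\|U_E\cdot\nabla v+v\cdot\nabla U_E\|_{V'}\leq C\|v\|_{L^2(\Sigma)}\,,
\end{align*}
because the left-hand side is the norm of $\nabla\cdot(U_E\otimes v+v\otimes U_E)$. By Rellich's theorem, $\lambda-L_\alpha$ is a compact perturbation of $A$, and the Fredholm alternative applies.
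\end{proof}

\section{Linear analysis by an interior enstrophy estimate}\label{sec.linear}

Fix an eigenfunction $\omega_E$ of $\Lambda_E$ for the eigenvalue $\lambda_E$. Since $\lambda_E\omega_E=\Lambda_E\omega_E$, it is supported in $\Sigma$. Put $v_E=K[\omega_E]\in L^2_\sigma\setminus\{0\}$. We only need the inviscid limit of the resolvent on this one vector.

\begin{prop}\label{prop.limit}
Let $\alpha_n\to\infty$ and $\lambda_n\to\lambda$, where $\Re\lambda>0$ and $\lambda$ is not an eigenvalue of $\Lambda_E$. If $v_n\in X$ solves $(\lambda_n-L_{\alpha_n})v_n=v_E$, then
\begin{align*}
v_n\rightharpoonup\frac{v_E}{\lambda-\lambda_E}\qquad\text{weakly in }L^2_\sigma\,.
\end{align*}
\end{prop}

\begin{proof}
We may assume $\Re\lambda_n\geq\frac12\Re\lambda$. Constants below are independent of $n$. Put $c_n=(1+\|v_n\|)^{-1}$ and $w_n=c_nv_n$, so that
\begin{align*}
(\lambda_n-L_{\alpha_n})w_n=c_nv_E\,,\qquad c_n+\|w_n\|=1\,.
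\end{align*}
By \eqref{est.energy},
\begin{align}\label{est.wn}
\Re\lambda_n\|w_n\|^2+\frac1{\alpha_n}\|\nabla w_n\|^2\leq M\|w_n\|^2_{L^2(\Sigma)}+c_n\|v_E\|\leq C\,.
\end{align}
The vorticity $\omega_n=\rot w_n\in L^2$ satisfies
\begin{align}\label{eq.vor}
\lambda_n\omega_n-\frac1{\alpha_n}\Big(\Delta+\frac\xi2\cdot\nabla+1\Big)\omega_n+\nabla\cdot(U_E\omega_n)+w_n\cdot\nabla\Omega_E=c_n\omega_E
\end{align}
in the sense of distributions in $\R^2_+$. In particular $\Delta\omega_n\in W^{-1,2}_{loc}$, so $\omega_n\in W^{1,2}_{loc}(\R^2_+)$. Fix a real $\chi\in C_0^\infty(\R^2_+)$ equal to $1$ near $\Sigma$. We test \eqref{eq.vor} with $\chi^2\omega_n$ and take the real part. The transport term drops out, since $\nabla\cdot(\chi^2U_E)=0$, and we obtain
\begin{align*}
\Re\lambda_n\|\chi\omega_n\|^2+\frac1{\alpha_n}\|\nabla(\chi\omega_n)\|^2
&=\frac1{\alpha_n}\int_{\R^2_+}\Big(|\nabla\chi|^2+\frac{\chi^2}2-\frac\chi2\,\xi\cdot\nabla\chi\Big)|\omega_n|^2\,d\xi\\
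&\quad+\Re\langle c_n\omega_E-w_n\cdot\nabla\Omega_E,\chi^2\omega_n\rangle\\
&\leq\frac{C}{\alpha_n}\|\nabla w_n\|^2+C\|\chi\omega_n\|\,.
\end{align*}
By \eqref{est.wn} the first term on the last line is bounded. Hence $\|\chi\omega_n\|\leq C$, and
\begin{align*}
\|\nabla(\chi w_n)\|^2=\|\rot(\chi w_n)\|^2+\|\nabla\cdot(\chi w_n)\|^2\leq C\,.
\end{align*}

Along a subsequence, therefore, $c_n\to c$ and $w_n\to w$ weakly in $L^2_\sigma$ and strongly in $L^2(\Sigma)$, and the distribution $\omega=\rot w$ is square integrable near $\Sigma$. Passing to the limit in \eqref{eq.vor} in the sense of distributions, we find
\begin{align*}
\lambda\omega+\nabla\cdot(U_E\omega)+w\cdot\nabla\Omega_E=c\,\omega_E\,.
\end{align*}
Outside $\Sigma$ this reads $\lambda\omega=0$. So $\omega$ is an $L^2$ function supported in $\Sigma$, and $w=K[\omega]$ by Lemma \ref{lem.bs}. The equation now says that $\omega\in D(\Lambda_E)$ and $(\lambda-\Lambda_E)\omega=c\,\omega_E$. As $\lambda-\Lambda_E$ is injective, $\omega=c\,\omega_E/(\lambda-\lambda_E)$, that is,
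\begin{align*}
w=\frac{c\,v_E}{\lambda-\lambda_E}\,.
\end{align*}
If $c=0$, then $w_n\to0$ in $L^2(\Sigma)$, and \eqref{est.wn} forces $\|w_n\|\to0$. This contradicts $c_n+\|w_n\|=1$. Thus $c>0$ and $v_n=w_n/c_n\rightharpoonup v_E/(\lambda-\lambda_E)$ along the subsequence. The argument applies to every subsequence, so the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.spectrum}]
Since $\lambda_E$ is isolated, there is a circle $\Gamma$ centered at $\lambda_E$, of radius less than $\min\{\epsilon,\Re\lambda_E\}$, which contains no eigenvalue of $\Lambda_E$. Suppose that, for some sequence $\alpha_n\to\infty$, the closed disc bounded by $\Gamma$ contains no eigenvalue of $L_{\alpha_n}$. By Lemma \ref{lem.resolvent}, the functions
\begin{align*}
h_n(\lambda)=\langle(\lambda-L_{\alpha_n})^{-1}v_E,v_E\rangle
\end{align*}
are holomorphic near this disc. They converge to $\|v_E\|^2/(\lambda-\lambda_E)$ uniformly on $\Gamma$, for otherwise a convergent sequence of points of $\Gamma$ would violate Proposition \ref{prop.limit}. Cauchy's theorem then gives
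\begin{align*}
0=\oint_\Gamma h_n(\lambda)\,d\lambda\to2\pi i\,\|v_E\|^2\neq0\,,
\end{align*}
which is absurd.
\end{proof}

\begin{rem}
In \cite{AM} the operator is realized in $L^2_\sigma$, on the fields $v\in V\cap W^{2,2}$ with $\xi\cdot\nabla v\in L^2$. This gives the same spectrum in $\{\Re\lambda>0\}$. Indeed, let $v\in X$ and $(\lambda-L_\alpha)v\in L^2_\sigma$. Then $t^{\alpha\lambda-1/2}v(x/\sqrt t)$ solves the Stokes system on $1\leq t\leq2$ with initial value in $V$ and a force in $L^2_{t,x}$. Maximal $L^2$ regularity \cite[Chapter IV]{Sohr} yields $v\in W^{2,2}$ and $\xi\cdot\nabla v\in L^2$. Moreover, \eqref{est.energy} excludes eigenvalues with $\Re\lambda>M$, so those with $\Re\lambda>0$ are isolated by the analytic Fredholm theorem. Thus \cite[Theorem 1.3]{AM} is recovered as stated there. We do not use this remark.
\end{rem}

\section{Series solutions to the nonlinear problem}\label{sec.nonlinear}

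We now prove Theorem \ref{thm.nonlinear}. Let $\alpha_E$ be the number $\alpha_\epsilon$ of Theorem \ref{thm.spectrum} for $\epsilon=\Re\lambda_E$, and fix $\alpha\geq\alpha_E$. From here on, constants may depend on $\alpha$. The bilinear map $B(v,w)=v\cdot\nabla w$ satisfies
\begin{align}\label{est.B}
\|B(v,w)\|_{V'}\leq\|v\|_{L^4}\|w\|_{L^4}\leq C\|v\|_V\|w\|_V\,,\qquad v,w\in V\,.
\end{align}

\medskip
\noindent{\it Step 1: choice of the eigenvalue.}
Let $\gamma$ be the supremum of the real parts of the eigenvalues of $L_\alpha$. Theorem \ref{thm.spectrum} and \eqref{est.energy} give $0<\gamma\leq M$. Choose an eigenvalue $\mu$ with $2\Re\mu>\gamma$, and an eigenfunction $W$ for it. Multiplying $W$ by $i$ if necessary, we may assume $\Re W\neq0$.

Below, $k,l,m$ denote nonzero pairs of nonnegative integers. We set $|k|=k_1+k_2$ and $\mu_k=k_1\mu+k_2\bar\mu$. If $|k|\geq2$, then $\Re\mu_k>\gamma$, so $\mu_k-L_\alpha$ is invertible by Lemma \ref{lem.resolvent}. For all but finitely many $k$ we have $\Re\mu_k\geq M+\frac1\alpha$, and then \eqref{est.energy} gives $\|(\mu_k-L_\alpha)^{-1}\|_{V'\to V}\leq\alpha$. In view of \eqref{est.B}, there is $C_0>0$ such that
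\begin{align}\label{est.C0}
\|(\mu_k-L_\alpha)^{-1}B(v,w)\|_V\leq C_0\|v\|_V\|w\|_V\qquad\text{for all }|k|\geq2\,.
\end{align}
We normalize $W$ by $\|W\|_V=1/(8C_0)$.

\medskip
\noindent{\it Step 2: the series.}
Let $\theta\in[0,1]$. Put $W_{(1,0)}=\theta W$ and $W_{(0,1)}=\theta\overline W$, and define $W_k\in X$ for $|k|\geq2$ recursively by
\begin{align}\label{eq.recursion}
(\mu_k-L_\alpha)W_k=-\sum_{l+m=k}B(W_l,W_m)\,.
\end{align}
Since $L_\alpha$ and $B$ commute with complex conjugation, \eqref{eq.recursion} also holds for $|k|=1$, where the sum is empty. For the same reason $W_{(k_2,k_1)}=\overline{W_{(k_1,k_2)}}$. By \eqref{est.C0}, the sums $a_N=\sum_{|k|\leq N}\|W_k\|_V$ satisfy
\begin{align*}
a_1\leq\frac1{4C_0}\,,\qquad a_{N+1}\leq\frac1{4C_0}+C_0a_N^2\,.
\end{align*}
Induction gives $a_N\leq1/(2C_0)$ for all $N$. Therefore
\begin{align*}
w_\theta(\tau)=\sum_ke^{\mu_k\tau}W_k\,,\qquad\tau\leq0\,,
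\end{align*}
converges absolutely and uniformly in $V$. It is real, it is continuous with values in $V$, and
\begin{align}\label{est.asymptotic}
\|w_\theta(\tau)-2\theta\,\Re(e^{\mu\tau}W)\|_V\leq Ce^{2\tau\Re\mu}\,,\qquad\tau\leq0\,.
\end{align}
Multiply \eqref{eq.recursion} by $e^{\mu_k\tau}=e^{\mu_l\tau}e^{\mu_m\tau}$ and sum over $k$. The quadratic sum converges absolutely in $V'$ by \eqref{est.B}, and the linear terms converge as distributions. Hence
\begin{align}\label{eq.w}
\partial_\tau w_\theta-L_\alpha w_\theta+w_\theta\cdot\nabla w_\theta=0
\end{align}
when tested against divergence free fields in $C_0^\infty((-\infty,0)\times\R^2_+)^2$.

\medskip
\noindent{\it Step 3: return to the original variables.}
Define $u_\theta$ for $0<t\leq1$ by \eqref{def.u} with $w=w_\theta$. Then $u_\theta\in C((0,1];V)$, and by \eqref{eq.change} and \eqref{eq.w} it is a weak solution of the Navier-Stokes equations with the force $F_\alpha$ on $(0,1)$. The scaling in \eqref{def.u} preserves the $L^2$ norm, so
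\begin{align*}
\|u_\theta(t)-\alpha u_E(t)\|=\alpha\|w_\theta(\alpha\log t)\|\leq Ct^{\alpha\Re\mu}\,.
\end{align*}
The field $u_E(t)$ has constant $L^2$ norm, and its support shrinks to the origin as $t\to0$. Thus $u_\theta$ is bounded in $L^2_\sigma$ on $(0,1]$ and satisfies (ii) of Definition \ref{def.mild}.

To conclude we use two classical facts; see \cite[Chapters IV and V]{Sohr}. First, for real data in $L^2_\sigma$ at $t=1$ and a real force in $L^2_{loc}([1,\infty);L^2)$, the two-dimensional Navier-Stokes equations have a global weak solution in $C([1,\infty);L^2_\sigma)\cap L^2_{loc}([1,\infty);V)$. We continue $u_\theta$ by this solution, so that (i) holds. Second, a weak solution in $C([s,t];L^2_\sigma)\cap L^2(s,t;V)$ of the Stokes system with a force in $L^2(s,t;V')$ is given by Duhamel's formula. This applies to $u_\theta$ for $0<s<t$, because
\begin{align*}
\|B(u_\theta,u_\theta)\|_{V'}\leq\|u_\theta\|_{L^4}^2\leq C\|u_\theta\|\|\nabla u_\theta\|\,.
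\end{align*}
Hence (iii) holds, and $u_\theta$ is a mild solution.

Finally, choose $\tau_j\to-\infty$ with $e^{i\tau_j\Im\mu}=1$. By \eqref{est.asymptotic},
\begin{align*}
e^{-\tau_j\Re\mu}\,w_\theta(\tau_j)\to2\theta\,\Re W\qquad\text{in }V\,.
\end{align*}
Since $\Re W\neq0$, the restriction of $u_\theta$ to any interval $(0,T)$ determines $\theta\in[0,1]$. This proves Theorem \ref{thm.nonlinear}. \qed

\section{An unstable stationary Euler flow in $\R^2_+$}\label{sec.euler}

As in \cite[Section 6]{AM}, we prove Theorem \ref{thm.euler} by placing an unstable vortex far from the wall. Let $\kappa(x)=\frac1{2\pi}|x|^{-2}(-x_2,x_1)^\top$ be the Biot-Savart kernel of $\R^2$. We quote the following result, which is Vishik's theorem \cite{V} in the truncated form of \cite[Theorem 2.1 and Proposition 2.2]{ABC1}; see \cite{CFMS} for another construction.

\begin{quote}
There are a smooth, compactly supported vortex $\bar U(x)=\zeta(|x|)(-x_2,x_1)^\top$, a number $\lambda_\infty$ with $\Re\lambda_\infty>0$, and a nonzero $\eta\in L^2(\R^2)$ supported in $\supp\bar U$, such that
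\begin{align*}
\lambda_\infty\eta=-\nabla\cdot(\bar U\eta)-(\kappa*\eta)\cdot\nabla\rot\bar U\,.
\end{align*}
\end{quote}

Let $G$ be an open disc centered at $0$ and containing $\supp\bar U$. For $R$ larger than its radius, $U_E=\bar U(\cdot-(0,R))$ is a stationary Euler flow supported in $G_R=G+(0,R)\subset\R^2_+$. After translation, the restriction of $\Lambda_E$ to $L^2(G_R)$ becomes the operator $T+Q_R$ in $L^2(G)$, where $T\omega=-\nabla\cdot(\bar U\omega)$ and
\begin{align*}
Q_R\omega(x)=-\nabla\rot\bar U(x)\cdot\int_G\big(\kappa(x-y)-\kappa(x_1-y_1,x_2+y_2+2R)\big)\omega(y)\,dy\,.
\end{align*}
Define $Q_\infty$ by omitting the second kernel. Then $\|Q_R-Q_\infty\|_{L^2\to L^2}=O(R^{-1})$, and $\lambda_\infty$ is an eigenvalue of $T+Q_\infty$.

The operator $T$ is skew-adjoint, and $Q_R$ is compact for $R\leq\infty$. By the analytic Fredholm theorem, the spectrum of $T+Q_R$ in $\{\Re\lambda>0\}$ consists of isolated eigenvalues. On a small circle around $\lambda_\infty$ the resolvent of $T+Q_R$ converges in norm to that of $T+Q_\infty$, uniformly, by a Neumann series. So the Riesz projection of $T+Q_R$ for this circle is nonzero when $R$ is large, and $T+Q_R$ has an isolated eigenvalue $\lambda_E$ with $\Re\lambda_E>0$.

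In the decomposition $L^2_\rho(\R^2_+)=L^2_\rho(G_R)\oplus L^2_\rho(\R^2_+\setminus G_R)$, the operator $\Lambda_E$ is upper triangular. Its diagonal entries are the restriction just studied and $0$, and its off-diagonal entry is bounded by Lemma \ref{lem.bs}. Hence $\lambda_E$ is an isolated eigenvalue of $\Lambda_E$ as well, and Theorem \ref{thm.euler} follows. \qed

\end{document}
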